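\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}'}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}_\theta}
\def\cM{\mathcal{M}}
\def\veps{\varepsilon}
\def\cB{\textup{(B)}}
\def\cE{\textup{(E)}}
\def\cN{\textup{(N)}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{Global Hypoellipticity for First-Order Operators on Closed Manifolds without Commutation Hypotheses}
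\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global hypoellipticity of $L=D_t+\cC(t,x,D_x)$ on $\T\times M$, where $M$ is a closed manifold and $\cC$ is a first-order pseudo-differential operator which need not be normal or commute with an elliptic operator. If the imaginary part of the symbol is tame, for instance of order less than $1/2$, we give a necessary condition and a sufficient condition in terms of its integrals along the bicharacteristics of the real part. The two are equivalent unless there are neutral bicharacteristics. For imaginary parts $b(t)q(x,D_x)$ no tameness is needed, and we extend the theorem of de \'Avila Silva, Gramchev and Kirilov to non-commuting operators. Examples show that two of its conclusions fail if commutativity is simply deleted.
\end{abstract}

\tableofcontents

\section{Introduction}

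This paper is concerned with the global hypoellipticity (GH) of the operators
\begin{equation}\label{L}
L=D_t+\cC(t,x,D_x),\qquad (t,x)\in\T\times M,
\end{equation}
where $\T=\R/2\pi\Z$, $D_t=-i\partial_t$, $M$ is a closed manifold, and $\cC(t)$ is a smooth periodic family of first-order pseudo-differential operators on $M$.

De \'Avila Silva, Gramchev and Kirilov \cite{AGK} treated the case
\begin{equation}\label{Lsep}
L=D_t+a(t)p(x,D_x)+ib(t)q(x,D_x),
\end{equation}
where $a,b$ are real, and $p,q$ are self-adjoint and commute with each other and with an elliptic operator $E$. Suppose that the eigenvalues $\nu_j$ of $q$ satisfy $|\nu_j|\to\infty$, and let $a_0,b_0$ be the means of $a,b$. Their main theorem has three parts. If $b\not\equiv0$ keeps its sign, $L$ is (GH). If $b$ changes sign and $\nu_j/\log j$ is unbounded, $L$ is not (GH). If $b\equiv 0$ or $\nu_j=O(\log j)$, then $L$ is (GH) exactly when $b_0\ne0$ or a Diophantine condition holds.

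Later work covers complex Fourier multipliers on tori \cite{AGKM}, invariant perturbations \cite{AK} and triangularizable systems \cite{A}; see \cite{CKW} for a recent survey. The result closest to ours is due to Ferra \cite{F}. He characterizes the global \emph{solvability} of $D_t+c(t,D_x)$ on a torus by a Diophantine condition and a logarithmic bound on the oscillation of the primitives of $\operatorname{Im}c$. In all these papers an eigenfunction expansion splits $Lu=f$ into ordinary differential equations in finite dimensions. Our aim is to remove the commutation hypotheses on which this splitting rests.

Let $\alpha+i\beta$ be the principal symbol of $\cC$. We replace eigenfunctions by wave packets moving along the bicharacteristics $\gamma$ of $\alpha$, and $\nu_j\int b$ by $G(t)=\int^t\beta(s,\gamma(s))\,ds$. The method draws on three sources.
\begin{itemize}
\item[i)] Singular solutions concentrated at a maximum of a primitive are classical in this subject \cite{Hou}. The logarithmic threshold comes from \cite{AGK}, and our conditions on $G$ are dynamical counterparts of those in \cite{F}.
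\item[ii)] Transporting cutoffs by the flow is the idea of Egorov's theorem. Building approximate solutions on a minimal interval follows the Moyer--H\"ormander proof that the Nirenberg--Treves condition $(\Psi)$ is necessary for local solvability \cite[\S26.4]{H}.
\item[iii)] The hypotheses of Corollary \ref{cor:hom}, and the compactness arguments that go with them, are modelled on geometric control \cite{RT} and on the absence of bounded orbits in \cite{SS,Ma}.
\end{itemize}

Our results, which to our knowledge are new, are the following.
\begin{enumerate}
\item[i.] Let $\beta$ be tame. If $L$ is (GH), the peaks of $G$ are at most logarithmic in the frequency. The converse holds in the absence of neutral bicharacteristics (Theorem \ref{thm:main}). Neither commutation nor separation of variables is assumed, and terms of order zero are arbitrary.
\item[ii.] If $\beta$ grows at most logarithmically, $L$ is (GH) if and only if $I-U$ is, where $U$ is the monodromy operator. This covers the Diophantine regime, also for non-normal $\cC$ (Corollary \ref{cor:E}).
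\item[iii.] For \eqref{Lsep}, the first part of the theorem of \cite{AGK} holds with no commutation at all, and even with $a(t)p$ replaced by any family with real principal symbol. The conclusions for $b$ changing sign, apart from the Diophantine one, need only a bound on a Poisson bracket (Theorem \ref{thm:sep}). Some such bound is required (Examples \ref{ex1} and \ref{ex2}).
\end{enumerate}
In Section \ref{sec:nu} we deduce the whole theorem of \cite{AGK} from these statements. We do not treat general imaginary parts of order one, and we do not recover the results of \cite{AGKM,F} for multipliers of arbitrary order.

\section{Functional spaces and symbols}

Let $n=\dim M$, and fix a Riemannian metric and a smooth positive density on $M$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(M)$, and $\|\cdot\|_s$ for the norm of $H^s(M)$. The classes $S^m$ and $\Psi^m$ are of type $(1,0)$. For $\rho=(x,\xi)$ put $\jb\rho=(9+|\xi|^2)^{1/2}$, and let $\Lambda=(9-\Delta)^{1/2}$, with $\Delta$ the Laplacian of the metric and the density. The principal symbol of $\cC(t)\in\Psi^1$ is defined modulo $S^0$. We fix a representative $\alpha+i\beta$, with $\alpha,\beta\in C^\infty(\T;S^1)$ real.

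The operator $L$ is (GH) if every $u\in\D(\T\times M)$ with $Lu$ smooth is smooth. For any $u$ with $Lu$ smooth, the equation trades derivatives in $t$ for derivatives in $x$. Hence
\begin{equation}\label{reg}
u\in C^1(\T;H^{-N_0}(M))\quad\text{for some integer } N_0\ge0,
\end{equation}
and $u$ is smooth as soon as $\sup_t\|u(t)\|_s<\infty$ for all $s$.

We use the following form of \cite[Theorem 23.1.2]{H}. If $F(t)$ is a smooth family in $\Psi^1$ whose principal symbol has real part bounded below, the forward Cauchy problem for $\partial_t+F(t)$ is well posed in every $H^s(M)$. If $A(t)$ has real principal symbol, this applies to $\partial_t+iA$ in both directions, and on bounded intervals $J\ni t_0$,
\begin{equation}\label{energy}
\sup_J\|w\|\le C\Big(\|w(t_0)\|+\int_J\|w'+iAw\|\,dt\Big).
\end{equation}

\subsection{Bicharacteristics}

Near $\rho_0=(x_0,\xi_0)$, with $\lambda=\jb{\rho_0}$, we use the \emph{scaled coordinates} $z=(x-x_0,(\xi-\xi_0)/\lambda)$, $|z|\le c$, taken from a fixed finite atlas. The distance $d$, the balls $B(\rho,r)$ and the gradient $\nabla$ refer to a metric on $T^*M$ equivalent to $dx^2+\jb\rho^{-2}d\xi^2$.

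In scaled coordinates, all derivatives of a symbol in $S^m$ are $O(\lambda^m)$. So all derivatives of the field $H_\alpha=\partial_\xi\alpha\cdot\partial_x-\partial_x\alpha\cdot\partial_\xi$ are $O(1)$. Let $\Phi_{t,s}$ be its flow from time $s$ to time $t$. For $|t-s|\le T$, Gronwall's lemma shows that $\jb{\Phi_{t,s}\rho}\asymp\jb\rho$ and that all derivatives of $\Phi_{t,s}$ are bounded in scaled coordinates, with constants depending on $T$.

A \emph{bicharacteristic} is an integral curve $\gamma:\R\to T^*M$ of $H_\alpha$. We attach to it
\[
g(t)=\beta(t,\gamma(t)),\qquad G=\text{a primitive of } g.
\]
A \emph{segment} is the restriction of $\gamma$ to a compact interval $I$. Its \emph{length} is $|I|$ and its \emph{frequency} is $\lambda=\min_I\jb{\gamma(t)}$. On segments of bounded length, $|g^{(k)}|\le C_k\lambda$.

We shall also use the interpolation inequality on an interval of length $\ell$: for $k\ge2$,
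\begin{equation}\label{interp}
\sup|F'|\le C_k\Big(\ell^{-1}\sup|F|+(\sup|F|)^{1-1/k}(\sup|F^{(k)}|)^{1/k}\Big).
\end{equation}

\subsection{Localization at small scales}

Let $0<\theta<1/2$ and let $\lambda$ be a large parameter. We denote by $\cS$ the families of symbols, supported where $\jb\rho\asymp\lambda$, whose derivatives of order $k$ in scaled coordinates are $O(\lambda^{k\theta})$. They are bounded in $S^0_{1-\theta,\theta}$. Fix a partition of unity $\psi_i$ subordinate to the atlas, and cutoffs $\tilde\psi_i$ equal to $1$ near $\supp\psi_i$. Put $\Op(s)=\sum_i\tilde\psi_i\,(\psi_is)(x,D)\,\tilde\psi_i$, so that $\Op(1)=I$. A family of operators is \emph{negligible} if its norm $H^{-N}\to H^N$ is $O(\lambda^{-N})$ for every $N$.

\begin{lemma}\label{lem:calc}
Let $s\in\cS$.
\begin{enumerate}
\item[i.] $\Op(s):H^r\to H^{r'}$ has norm $O(\lambda^{r'-r})$ for all real $r,r'$.
\item[ii.] Consider a product of operators $\Op(s_j)$, their adjoints, and operators in $\Psi^m$, where the $s_j$ are bounded in some $S^m_{1-\theta,\theta}$ up to powers of $\lambda$, and one of them is $s$. If two of the $s_j$ have disjoint supports, the product is negligible.
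\item[iii.] If $A\in\Psi^1$ has principal symbol $\alpha$, then $i[A,\Op(s)]-\Op(H_\alpha s)$ has norm $O(\lambda^{2\theta-1})$ on $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items i and ii are the continuity and pseudolocality of the calculus of type $(1-\theta,\theta)$; see \cite[\S18.1]{H}. For iii, the composition formula in the $i$-th chart shows that the commutator of $iA$ with the $i$-th summand has symbol $H_\alpha(\psi_is)$, modulo $\lambda^{2\theta-1}\cS$. Now $H_\alpha(\psi_is)=\psi_iH_\alpha s+sH_\alpha\psi_i$. The last terms lie in $\cS$ and add up to zero, so the sum of their quantizations has norm $O(\lambda^{2\theta-1})$.
\end{proof}

For $\lambda=\jb\rho$ large, fix $\chi_\rho\in\cS$ equal to $1$ on $B(\rho,\lambda^{-\theta})$ and supported in $B(\rho,2\lambda^{-\theta})$. Put $X_\rho=\Op(\chi_\rho)$. Testing on a coherent state, whose width $\lambda^{-1/2}$ is much smaller than $\lambda^{-\theta}$, gives $\|X_\rho\|>1/2$.

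If $\zeta\in\cS$ is supported in a ball $B$ of radius $O(\lambda^{-\theta})$, then for all $s$ and $N$,
\begin{equation}\label{cover}
\|\Op(\zeta)^*u\|_s\le C\lambda^s\sup_{\rho\in B}\|X_\rho^*u\|+C\lambda^{-N}\|u\|_{-N}.
\end{equation}
Indeed, $\zeta$ is a sum of boundedly many $\zeta_i\in\cS$, each supported in the interior of a set $\{\chi_{\rho_i}=1\}$ with $\rho_i\in B$, and $(I-X_{\rho_i})\Op(\zeta_i)$ is negligible.

\section{(GH) and the bicharacteristic flow}

We first state the results for \eqref{L}, then those for an imaginary part with separated variables, and finally we compare them with \cite{AGK}.

\subsection{(GH) for tame imaginary parts}

\begin{definition}
The symbol $\beta$ is \emph{tame} if there are $0<\delta<1/2$ and $C$ such that
\begin{equation}\label{tame}
|\nabla\beta|\le C\jb\rho^{\delta}(1+|\beta|)\quad\text{on } \T\times T^*M.
\end{equation}
\end{definition}

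By \eqref{interp}, every $\beta=O(\jb\rho^\mu)$ with $\mu<1/2$ is tame, whatever its changes of sign. So is the sum of such a symbol and $b(t)\sigma(\rho)$, with $\sigma$ elliptic of order at most one.

\begin{definition}
A segment over $[t_-,t_+]$ is a \emph{peak of height $D$} if $\max G-G(t_-)\ge D$ and $\max G-G(t_+)\ge D$, the maximum being taken over $[t_-,t_+]$. We introduce three conditions.
\begin{itemize}
\item[\cB] \emph{Bounded peaks.} There is $K$ such that, for every $T$, no segment of length at most $T$ and sufficiently large frequency $\lambda$ is a peak of height $K\log\lambda$.
\item[\cE] \emph{Escape.} There are $T,K$ such that, for every $R$, the following holds whenever $\lambda=\jb{\gamma(t_0)}$ is sufficiently large. There is $t_1\in[t_0-T,t_0+T]$ with
\[
G(t_1)-G(t_0)\ge R,\qquad G(t)-G(t_0)\ge-K\log\lambda\ \text{ for $t$ between $t_0$ and $t_1$}.
\]
\item[\cN] \emph{No neutral bicharacteristics.} For every $K$ there is $T$ such that $\osc G\ge K\log\lambda$ on every segment of length $T$ and sufficiently large frequency $\lambda$.
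\end{itemize}
The thresholds on $\lambda$ may depend on $T,K,R$, but not on the bicharacteristic.
\end{definition}

\begin{theorem}\label{thm:main}
Let $L$ be the operator \eqref{L}, and suppose that $\beta$ is tame. Then:
\begin{enumerate}
\item[i.] if $L$ is (GH), then \cB{} holds;
\item[ii.] if \cE{} holds, then $L$ is (GH);
\item[iii.] if \cN{} holds, then
\[
L\text{ is (GH)}\iff\cB\iff\cE;
\]
\item[iv.] if $\beta=O(\log\jb\rho)$, the Cauchy problem for $L$ is well posed in $C^\infty(M)$ and in $\D(M)$, in both directions. If $U$ is its solution operator from time $0$ to time $2\pi$, then $L$ is (GH) if and only if $I-U$ is globally hypoelliptic on $M$.
\end{enumerate}
\end{theorem}

Without \cN{} the principal symbol need not decide. For example, $D_t+c$ is (GH) exactly when the constant $c$ is not an integer.

The conditions simplify for homogeneous symbols. If $\alpha$ is positively homogeneous of degree one for large $\xi$, it induces a flow on the cosphere bundle $S^*M$. We call the orbits of this flow \emph{rays}.

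\begin{corollary}\label{cor:hom}
Let $\alpha$ be as just described, and let $\beta_0\in C^\infty(\T\times S^*M)$ be real.
\begin{enumerate}
\item[i.] Let $\beta=\beta_0|\xi|^\mu+O(\log|\xi|)$, with $0<\mu<1/2$, and suppose that $\beta_0$ vanishes identically on no ray. Then $L$ is (GH) if and only if there is no ray on which $\beta_0$ is positive at some time and negative at a later time.
\item[ii.] Let $\beta=\beta_0\log|\xi|+o(\log|\xi|)$, and suppose that $t\mapsto\int_0^t\beta_0$ is unbounded on $\R$ along every ray. Then $L$ is (GH) if and only if this function is unbounded above along every ray.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:E}
Let $\beta=O(\log\jb\rho)$, and let every $\cC(t)$ commute with a normal elliptic operator $E$ of positive order, with eigenvalues $\lambda_j$. Let $U_j$ be the restriction of $U$ to the eigenspace of $\lambda_j$. Then $L$ is (GH) if and only if, for some $N$ and all large $j$, $I-U_j$ is invertible and $\|(I-U_j)^{-1}\|\le|\lambda_j|^N$.
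\end{corollary}

\subsection{(GH) and the separation of variables}

Now let
\begin{equation}\label{Lq}
L=D_t+A(t)+ib(t)q(x,D_x).
\end{equation}
Here $A(t)$ is any smooth periodic family in $\Psi^1$ with real principal symbol $\alpha$, the function $b\in C^\infty(\T)$ is real with mean $b_0$, and $q\in\Psi^1$ is symmetric with real principal symbol $\sigma$. We do not assume that $\beta=b\sigma$ is tame.

\begin{theorem}\label{thm:sep}
Suppose that $|\sigma(\rho)|\to\infty$ as $\jb\rho\to\infty$. This is the case whenever $L^2(M)$ has an orthonormal basis of smooth eigenfunctions of $q$ whose eigenvalues satisfy $|\nu_j|\to\infty$. Then:
\begin{enumerate}
\item[i.] if $b\not\equiv0$ does not change sign, $L$ is (GH);
\item[ii.] if $b$ changes sign, $L$ is not (GH), provided that there are segments $\gamma_k$ over $[0,4\pi]$, with frequencies $\lambda_k\to\infty$, such that
\begin{equation}\label{superlog}
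\min_{0\le t\le4\pi}|\sigma(\gamma_k(t))|\big/\log\lambda_k\longrightarrow\infty;
\end{equation}
\item[iii.] if $\sigma=O(\log\jb\rho)$, $b_0\neq0$ and $H_\alpha\sigma=o(\sigma)$ uniformly in $t$, then $L$ is (GH).
\end{enumerate}
Condition \eqref{superlog} holds for every $A$ if $|\sigma|/\log\jb\rho\to\infty$. It also holds if $\sigma/\log\jb\rho$ is unbounded and $|H_\alpha\sigma|\le C(1+|\sigma|)$.
\end{theorem}

\subsection{Comparison with the commuting case}

The next two examples show that the hypotheses on $H_\alpha\sigma$ cannot be omitted.

\begin{example}\label{ex1}\upshape
\emph{Logarithmic growth does not allow averaging.} On $M=\T^2$ consider \eqref{Lsep} with $a=1$, $b=\frac18+\cos t$, and symmetric operators $p,q$ with principal symbols
\[
\xi_1+\xi_2\sin x_2,\qquad (2+\cos x_1\cos x_2)\log\jb\rho.
\]
The averaged operator $D_t+p+\frac i8q$ is (GH) by Theorem \ref{thm:sep}.i. Along the bicharacteristic $x_1=t$, $\cos x_2=-\tanh t$, $\xi=(\xi_1,0)$, we have
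\[
g(t)=(\tfrac18+\cos t)(2-\cos t\tanh t)\log\lambda.
\]
The mean of $g/\log\lambda$ over a period tends to $3/4$ as $t\to-\infty$, and to $-1/4$ as $t\to+\infty$. So \cB{} fails, and $L$ is not (GH), although $b_0\ne0$.
\end{example}

\begin{example}\label{ex2}\upshape
\emph{Super-logarithmic growth and a change of sign are compatible with (GH).} On $M=\T$ consider \eqref{Lq} with
\[
\alpha=(1+\sin(x-t))\xi,\qquad \sigma=\psi(x)\jb\rho^{1/3}+\log\jb\rho,
\]
where $\psi\ge0$ is supported in $|x|\le\pi/4$ and $\psi(0)>0$. Let $b\le0$ for $|t|\le\pi/5$, $b\ge0$ for $|t-\pi|\le\pi/5$, and $b=0$ elsewhere on $\T$, with $b(0)<0<b(\pi)$.

Along a ray, $y=x-t$ solves $y'=\sin y$, so $\cos y$ is non-increasing. The function $\beta_0=b\psi$ is negative only where $\cos y>0$, and positive only where $\cos y<0$. Either $y\equiv0$ or $y\to\pi$ modulo $2\pi$, so $\beta_0$ vanishes identically on no ray. By Corollary \ref{cor:hom}.i, $L$ is (GH).
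\end{example}

\section{Reduction to scalar equations}

In this section we show that, along suitable segments, $iL$ acts like the scalar operator $\partial_t-g(t)$. We then carry out the reduction to the monodromy operator.

\subsection{Reduction along a bicharacteristic}

Given $0<\delta<1/2$, put
\[
\veps=\frac{1-2\delta}{8},\qquad \theta=\delta+2\veps<\frac12,\qquad\text{so that}\quad 1-2\theta=4\veps.
\]
For a bicharacteristic $\gamma$, let
\[
g^\sharp(t)=1+\sup\big\{|\beta(t,\rho)|:\ d(\rho,\gamma(t))\le\jb{\gamma(t)}^{-\delta}\big\}.
\]
A segment over $I$ is \emph{regular}, with constants $\delta$ and $C_0$, if
\begin{equation}\label{regular}
\int_Jg^\sharp\,dt\le C_0\Big(1+\int_J|g|\,dt\Big)\quad\text{for every interval } J\subset I.
\end{equation}
Under \eqref{tame}, $\log(1+|\beta|)$ varies by $O(1)$ on the balls above. So all segments of length at most $T$ are then regular, with $C_0=C_0(T)$.

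\begin{lemma}\label{lem:var}
Fix $\delta,C_0,T,K$. Consider a regular segment over $J$, of length at most $T$ and sufficiently large frequency $\lambda$. If $\osc_JG\le K\log\lambda$, then
\begin{equation}\label{small}
\int_Jg^\sharp\,dt\le\lambda^\veps.
\end{equation}
Moreover, on any segment of length at most $T$ and large frequency $\lambda$, we have in scaled coordinates
\begin{equation}\label{deriv}
|\partial_z^\kappa\beta(t,\cdot)|\le C_\kappa\, g^\sharp(t)\lambda^{\delta|\kappa|}\quad\text{on } B(\gamma(t),c\lambda^{-\delta}).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{interp} to $G-\min_JG$. Since $|G^{(k)}|\le C_k\lambda$, we get $\int_J|g|\le C\lambda^{1/k}\log\lambda$. Taking $k>1/\veps$ gives \eqref{small}.

For \eqref{deriv}, choose $k$ with $k\delta\ge1$. If $|\kappa|\ge k$, the estimate follows from $\beta\in S^1$. On the ball, $\beta$ differs by $O(1)$ from its Taylor polynomial of degree $k-1$, which is therefore $O(g^\sharp)$. The equivalence of norms on polynomials gives the estimate for the derivatives of this polynomial. The derivatives of the remainder are $O(\lambda^{1-\delta(k-|\kappa|)})=O(\lambda^{\delta|\kappa|})$.
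\end{proof}

\begin{proposition}\label{prop:key}
Fix $\delta,T,N$. Consider a segment over $J$, of length at most $T$ and large frequency $\lambda$, which satisfies \eqref{small}. Let $t_0\in J$, $\rho=\gamma(t_0)$ and $\|\phi\|\le1$. Then there are $w\in C^\infty(J\times M)$ and symbols $\zeta(t)\in\cS$, supported in $B(\gamma(t),C\lambda^{-\theta})$, such that $v(t)=\Op(\zeta(t))w(t)$ satisfies, for $t\in J$:
\begin{enumerate}
\item[a.] $\|w(t)\|\le C$, and $\|\partial_t^kv(t)\|_s\le C_{k,s}\lambda^{k+s}$ for all $k\ge0$, $s\in\R$;
\item[b.] $\|v(t_0)-X_\rho\phi\|_N\le C\lambda^{-N}$;
\item[c.] $\|(iL+g(t))v(t)\|_N\le C\lambda^{-N}$.
\end{enumerate}
The constants depend only on $L,\delta,T,N$ and the indices shown.
\end{proposition}

\begin{proof}
Write $\cC=A+iB$ with $B=\Op(\beta)$. Then $A$ has principal symbol $\alpha$, and
\[
iL+g=\partial_t+iA-(B-g).
\]
Fix $m$ with $m\veps\ge2N+1$. Choose $\zeta_0=\chi_\rho,\zeta_1,\dots,\zeta_{m+2}\in\cS$, supported in $B(\rho,3\jb\rho^{-\theta})$, each equal to $1$ near the support of the preceding one. Put
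\[
\zeta_j(t)=\zeta_j\circ\Phi_{t_0,t},\qquad Z_j=\Op(\zeta_j(t)),\qquad W_j=Z_j'+i[A,Z_j],
\]
\[
Y=\Op\big((\beta-g)\zeta_{m+2}(t)\big).
\]
The symbols $\zeta_j(t)$ lie in $\cS$, are supported in $B(\gamma(t),C\lambda^{-\theta})$, and are annihilated by $\partial_t+H_\alpha$. By \eqref{deriv}, $(\beta-g)\zeta_{m+2}(t)\in g^\sharp(t)\lambda^{\delta-\theta}\cS$. So Lemma \ref{lem:calc} and \eqref{small} give
\begin{equation}\label{WY}
\|W_j(t)\|\le C\lambda^{-4\veps},\qquad \int_J\|Y(t)\|\,dt\le C\lambda^{-\veps}.
\end{equation}

Let $w$ be the smooth solution of
\[
w'+iAw=Yw,\qquad w(t_0)=X_\rho\phi.
\]
By \eqref{energy} and \eqref{WY}, $\|w\|\le C$. The functions $w_j=(I-Z_j)w$ satisfy
\[
w_j'+iAw_j=\big((I-Z_j)Y-W_j\big)w.
\]
For $j\ge1$, the operators $(I-Z_j)YZ_{j-1}$, $W_jZ_{j-1}$ and $(I-Z_j(t_0))X_\rho$ are negligible by Lemma \ref{lem:calc}.ii. Thus $w$ can be replaced by $w_{j-1}$ on the right, and \eqref{energy} and \eqref{WY} yield
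\[
\sup_J\|w_j\|\le C\lambda^{-\veps}\sup_J\|w_{j-1}\|+O(\lambda^{-\infty}).
\]
Hence $\sup_J\|w_m\|\le C\lambda^{-2N-1}$.

Take $\zeta=\zeta_{m+1}$ and $v=Z_{m+1}w$. Item b follows from Lemma \ref{lem:calc}.ii. We have
\[
(iL+g)v=Fw-(B-g-Y)Z_{m+1}w,\qquad F=W_{m+1}+[Z_{m+1},Y].
\]
The last operator is negligible, because $B-g-Y=\Op((\beta-g)(1-\zeta_{m+2}))$. The operator $FZ_m$ is also negligible, and $F:L^2\to H^N$ has norm $O(\lambda^{N+1})$. So $Fw=Fw_m+O(\lambda^{-\infty})=O(\lambda^{-N})$ in $H^N$, which is item c.

Finally, $\partial_t^kv=F_kw$, where $F_0=Z_{m+1}$ and $F_{k+1}=F_k'+F_k(Y-iA)$. The symbols of $\partial_t^jZ_{m+1}$ and $\partial_t^jY$ lie in $\lambda^j\cS$ and $\lambda^{j+1}\cS$. Each term of $F_k$ begins with a derivative of $Z_{m+1}$. By Lemma \ref{lem:calc}.i, $F_k:L^2\to H^s$ has norm $O(\lambda^{k+s})$, which proves item a.
\end{proof}

\subsection{Reduction to the monodromy operator}

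\begin{proof}[Proof of Theorem \ref{thm:main}.iv]
Let $|\beta|\le K\log\jb\rho$. The substitution $u=\Lambda^{Kt}w$ turns $iL$ into
\[
\partial_t+\Lambda^{-Kt}\,i\cC(t)\,\Lambda^{Kt}+K\log\Lambda.
\]
The principal symbol of the spatial part has real part $-\beta+K\log\jb\rho\ge0$. So the forward Cauchy problem is well posed with a finite loss of derivatives. Replacing $K$ by $-K$ treats the backward problem. Let $U(t)$ be the solution operator from time $0$ to time $t$, so that $U=U(2\pi)$.

Suppose that $I-U$ is globally hypoelliptic and $Lu$ is smooth. By \eqref{reg} and uniqueness, $u(t)-U(t)u(0)$ is smooth on $\R\times M$. At $t=2\pi$ this says that $(I-U)u(0)$ is smooth. Hence $u(0)$ is smooth, and so is $u$.

Conversely, suppose that $L$ is (GH) and $(I-U)u_0$ is smooth. Put $w(t)=U(t)u_0$. Since $U(t+2\pi)=U(t)U$, all the differences $w(t+2\pi k)-w(t)$ are smooth. Choose $\omega\in C_c^\infty(\R)$ with $\sum_k\omega(t+2\pi k)=1$, and put $u=\sum_k(\omega w)(t+2\pi k)$. Then $u$ is periodic and $u-w$ is smooth, so $Lu$ is smooth. Therefore $u$, $w$ and $u_0$ are smooth.
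\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
The operator $U$ preserves the eigenspaces of $E$, and we argue as in \cite{GW}. A distribution is smooth exactly when its components in these spaces decay faster than all powers of $|\lambda_j|$. So the bound implies that $I-U$ is globally hypoelliptic. If the bound fails, there are unit vectors $e_k$ in distinct eigenspaces with $\|(I-U)e_k\|\le|\lambda_{j_k}|^{-k}$. Then $\sum e_k$ is a non-smooth distribution whose image under $I-U$ is smooth.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to prove items i--iii. We treat the sufficient condition first, and the necessary one next.

\subsection{(GH) and the escape condition}

\begin{proof}[Proof of Theorem \ref{thm:main}.ii]
Let $f=iLu$ be smooth, and let $N_0$ be as in \eqref{reg}. For $\jb\rho$ large put
\[
\cM(t,\rho)=\|X_\rho^*u(t)\|\le C\jb\rho^{N_0}.
\]
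Fix $N$. We shall show that $\cM=O(\jb\rho^{-N})$.

Let $T,K$ be as in \cE, and let $R>0$ be a number to be chosen. Take $(t_0,\rho)$ with $\lambda=\jb\rho$ large in terms of $R$. Let $\gamma(t_0)=\rho$ and $G(t_0)=0$. Moving $t_1$ towards $t_0$, we may assume that
\[
G(t_1)=R,\qquad -K\log\lambda\le G\le R\le\log\lambda
\]
on the interval $J$ with endpoints $t_0,t_1$. Lemma \ref{lem:var} gives \eqref{small}.

The adjoint $L^*=D_t+\cC^*$ has principal symbol $\alpha-i\beta$. Apply Proposition \ref{prop:key} to it, with an integer $N'\ge N+N_0+K$ in place of $N$, and put $V=e^{-G}v$. Then
\[
\|V\|_{-N'}+\|iL^*V\|_{N'}\le C\lambda^{K-N'}\le C\lambda^{-N},
\]
and so
\[
\frac{d}{dt}(u,V)=(f,V)+(u,iL^*V)=O(\lambda^{-N}).
\]
At $t_0$ we have $(u,V)=(X_\rho^*u(t_0),\phi)+O(\lambda^{-N})$. At $t_1$ we have $|(u,V)|\le Ce^{-R}\|\Op(\zeta(t_1))^*u(t_1)\|$. Take the supremum over $\phi$ and use \eqref{cover}. We obtain
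\begin{equation}\label{contract}
\cM(t_0,\rho)\le C_2e^{-R}\sup\big\{\cM(t,\rho'):\ t\in\T,\ C_1^{-1}\le\jb{\rho'}/\lambda\le C_1\big\}+C\lambda^{-N},
\end{equation}
where $C_1$ and $C_2$ do not depend on $R$.

For $0<\eta\le1$, the number
\[
S_\eta=\sup_{t,\rho}\,\jb\rho^N(1+\eta\jb\rho)^{-N-N_0}\cM(t,\rho)
\]
is finite. The weight changes at most by the factor $C_1^{2N+N_0}$ between $\rho$ and the points $\rho'$ in \eqref{contract}. Choose $R$ with $C_2e^{-R}C_1^{2N+N_0}\le1/2$. Bounded frequencies contribute a constant, so $S_\eta\le S_\eta/2+C$ with $C$ independent of $\eta$. Letting $\eta\to0$ proves the claim.

Each dyadic region $\jb\rho\asymp\lambda$ is covered by $O(\lambda^{2n\theta})$ balls of radius $\lambda^{-\theta}$. Summing \eqref{cover} over a subordinate partition of unity, we find that $u(t)$ is bounded in every $H^s$. Hence $u$ is smooth.
\end{proof}

\subsection{Change of sign and super-logarithmic peaks}

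The next result does not assume tameness, and will be used again in Section \ref{sec:sep}. Since $K$ must not depend on $T$, we have to deal with peaks that wind many times around $\T$. The main point is to exclude cancellations between different periods.

\begin{proposition}\label{prop:peak}
If $L$ is (GH), there is $K$ with the following property. For all $\delta,C_0,T$, no regular segment of length at most $T$ and sufficiently large frequency $\lambda$ is a peak of height $K\log\lambda$.
\end{proposition}

\begin{proof}
The space $\{u\in H^{-1}(\T\times M):Lu\in C^\infty\}$ is a Fr\'echet space, and it equals $C^\infty(\T\times M)$. By the closed graph theorem, there is an integer $N\ge1$ such that
\begin{equation}\label{apriori}
\sup_t\|u(t)\|\le C\big(\|Lu\|_{H^N(\T\times M)}+\|u\|_{H^{-1}(\T\times M)}\big),\qquad u\in C^\infty(\T\times M).
\end{equation}
Put $K=4N+6$. Suppose that, for some $\delta,C_0,T$, there are regular peaks of height $D_0=K\log\lambda$ and length at most $T$, with $\lambda$ arbitrarily large.

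\smallskip
\emph{Step 1: a minimal peak.} For $0<D\le D_0$, let $\ell(D)\le T$ be the least length of a subsegment which is a peak of height $D$. For large $\lambda$ there is $D\in[D_0/2,D_0]$ with
\begin{equation}\label{pigeon}
\ell(D-1)>\ell(D)-2\pi,
\end{equation}
since otherwise $\ell(D_0)\ge2\pi\lfloor D_0/2\rfloor>T$. Let $J=[t_-,t_+]$ realize $\ell(D)$, let $t_0$ be a maximum point of $G$ on $J$, and normalize $G(t_0)=0$. By minimality,
\[
G(t_\pm)=-D,\qquad -D\le G\le0\ \text{ on } J.
\]
So \eqref{small} holds on $J$, by Lemma \ref{lem:var}.

\smallskip
\emph{Step 2: the peak does not return to its summit.} We claim that, for any fixed $C_1$ and large $\lambda$,
\begin{equation}\label{noreturn}
d(\gamma(t_0+\tau),\gamma(t_0))>C_1\lambda^{-\theta}\quad\text{if }\tau\in2\pi\Z\setminus\{0\}\text{ and }t_0+\tau\in J.
\end{equation}
Suppose not. The curve $\gamma(\cdot+\tau)$ is a bicharacteristic, so it stays within $C\lambda^{-\theta}$ of $\gamma$ on $J$. By periodicity of $\beta$, \eqref{deriv} and \eqref{small},
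\[
\int_J|g(t+\tau)-g(t)|\,dt\le C\lambda^{\delta-\theta}\int_Jg^\sharp\,dt\le1.
\]
If $\tau>0$, it follows that $G(t_0+\tau)-G(t_-+\tau)\ge D-1$. Also $t_-+\tau\in J$, so $G(t_-+\tau)\ge G(t_+)$. Therefore $[t_-+\tau,t_+]$ carries a peak of height $D-1$, against \eqref{pigeon}. If $\tau<0$, the same argument applies to $[t_-,t_++\tau]$.

\smallskip
\emph{Step 3: an approximate solution.} Let $\rho=\gamma(t_0)$, and choose $\|\phi\|=1$ with $\|X_\rho\phi\|\ge1/2$. Let $v$ be given by Proposition \ref{prop:key}, with $2N+2$ in place of $N$. Take $\omega\in C_c^\infty(t_-,t_+)$ with $|\omega^{(k)}|\le C_k\lambda^k$, equal to $1$ at distance at least $1/\lambda$ from $t_\pm$. Since $|g|\le C\lambda$, we have $G\le-D+C$ within $1/\lambda$ of $t_\pm$. In particular $\omega(t_0)=1$. Put
\[
u(t)=\sum_{\tau\in2\pi\Z}(\omega e^Gv)(t+\tau)\in C^\infty(\T\times M).
\]
We have
\[
iL(\omega e^Gv)=\omega'e^Gv+\omega e^G(iL+g)v,\qquad e^{-D}\le\lambda^{-2N-3}.
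\]
So $\|Lu\|_{L^2}\le C\lambda^{-2N-2}$. Item a of Proposition \ref{prop:key} and $G\le0$ give $\|Lu\|_{H^{2N}}\le C\lambda^{2N+1}$ and $\|u\|_{H^{-1}}\le C\lambda^{-1}$. By interpolation, $\|Lu\|_{H^N}\le C\lambda^{-1/2}$. Thus the right side of \eqref{apriori} tends to zero.

On the other hand, \eqref{noreturn} shows that $X_\rho^*\Op(\zeta(t_0+\tau))$ is negligible for every $\tau\ne0$ that contributes to $u(t_0)$. Hence
\[
(u(t_0),X_\rho\phi)=\|X_\rho\phi\|^2+o(1)\ge\tfrac14+o(1),
\]
which contradicts \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.i and iii]
For tame $\beta$ all segments are regular, so item i follows from Proposition \ref{prop:peak}. For item iii it remains to show that \cB{} and \cN{} imply \cE.

Let $K\ge0$ be given by \cB, and let $T$ correspond to $K+3$ in \cN. For $\lambda=\jb{\gamma(t_0)}$ large, the function $G-G(t_0)$ leaves the interval $[-(K+1)\log\lambda,\log\lambda]$ within time $T$ on each side of $t_0$. If the first exit were through the lower endpoint on both sides, we would have a peak forbidden by \cB. So on one side the first exit is through the upper endpoint, and this is \cE.
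\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
In both cases $\beta$ is tame.

i. A passage from positive to negative values on a ray produces peaks of fixed length and height $c\lambda^\mu$, so \cB{} fails. Suppose there is no such passage. By compactness of $\T\times S^*M$, there are $T,c>0$ such that $\int|\beta_0|\ge c$ on every piece of ray of length $T$. Given $t_0$, either $\beta_0\ge0$ at all later times or $\beta_0\le0$ at all earlier times. Moving by $T$ in the corresponding direction, $G$ increases by at least $c'\lambda^\mu$ and never falls by more than $C\log\lambda$. So \cE{} holds.

ii. On bounded intervals, $G(t)-G(t_0)=\big(\int_{t_0}^t\beta_0+o(1)\big)\log\lambda$. If the primitive of $\beta_0$ is unbounded above on every ray, compactness gives $T$ such that $\max_{|t-t_0|\le T}\int_{t_0}^t\beta_0\ge1$ for every ray and every $t_0$. So \cE{} holds.

Suppose instead that the primitive is bounded above on some ray. If it were bounded below on a half-line, a limit of translates of this ray by multiples of $2\pi$ would have a bounded primitive on $\R$, contrary to the hypothesis. So it is unbounded below on both half-lines, and \cB{} fails.
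\end{proof}

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

Here we assume $|\sigma|\to\infty$. The assertion about eigenvalues is Proposition \ref{prop:nu} below. Note that the sign of $\sigma$ is locally constant for large $\jb\rho$.

\subsection{Coefficients of constant sign}

\begin{proof}[Proof of Theorem \ref{thm:sep}.i]
Choose $\pi_\pm\in S^0$ with $\pi_++\pi_-=1$, equal for large $\jb\rho$ to the indicator functions of $\{\pm\sigma>0\}$. The operators $\Op(\pi_\pm)$ commute with all pseudo-differential operators modulo smoothing ones. Let $q_+=\Op(\sigma_+)$, where $\sigma_+\in S^1$ is non-negative and equals $|\sigma|$ for large $\jb\rho$.

If $Lu$ is smooth, the functions $\Op(\pi_\pm)u$ solve equations of the same form with $\pm q_+$ in place of $q$, after $A$ is changed by a term of order zero. Reversing time if necessary, it suffices to treat
\[
u'+iAu-bq_+u=f\in C^\infty,\qquad b\ge0,\quad b\not\equiv0.
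\]

Fix an integer $s\ge1$. Given $R$, choose $R'\ge R$ such that $\sigma_+\ge R$ for $\jb\rho\ge R'$. Let $0\le\chi\le1$ be a compactly supported cutoff equal to $1$ on $[0,1]$. The symbols $\sigma_+-R(1-\chi(\jb\rho/R'))$ are non-negative and bounded in $S^1$, uniformly in $R$. The sharp G\aa rding inequality therefore gives
\[
\operatorname{Re}(q_+w,w)\ge(R-C_1)\|w\|^2-C_{R,s}\|w\|_{-s-N_0}^2,
\]
with $C_1$ independent of $R$.

Let $\Lambda_\eta=\Lambda^s(1+\eta\Lambda)^{-s-N_0-1}$ for $0<\eta\le1$, and $w=\Lambda_\eta u\in C^1(\T;H^1)$. For $F\in\Psi^1$, the operators $\Lambda_\eta F\Lambda_\eta^{-1}-F$ are bounded in $\Psi^0$, uniformly in $\eta$. Hence $y=\|w\|^2$ satisfies
\[
y'\ge k(t)y-C_3,\qquad k(t)=2(R-C_1)b(t)-C_2,
\]
where $C_2$ does not depend on $R$ or $\eta$, and $C_3$ does not depend on $\eta$.

Choose $R$ with $\int_0^{2\pi}k>0$. Integrating over a period gives $\big(1-e^{-\int_0^{2\pi}k}\big)y(t)\le C$, uniformly in $t$ and $\eta$. Letting $\eta\to0$, we see that $u(t)$ is bounded in $H^s$. As $s$ is arbitrary, $u$ is smooth.
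\end{proof}

\subsection{Coefficients that change sign}

A given segment may fail to be regular, but a nearby one is. To find it we use the Remez-type inequality of \cite{BG}: if $P\not\equiv0$ is a real polynomial of degree at most two on $\R^{2n}$, then
\begin{equation}\label{remez}
\Big|\Big\{|z|\le r:\ |P(z)|\le\eta\sup_{|z'|\le2r}|P(z')|\Big\}\Big|\le C\eta^{1/2}r^{2n}.
\end{equation}

\begin{lemma}\label{lem:select}
Let $\beta=b\sigma$, and let $I_1,I_2\subset I=[0,4\pi]$ be intervals on which $b\not\equiv0$. Let $\gamma$ be a segment over $I$ of large frequency $\lambda$. Then there is a segment $\tilde\gamma$ over $I$, within $C\lambda^{-1/3}$ of $\gamma$, which is regular with $\delta=4/9$ and satisfies
\[
\int_{I_j}|\beta(t,\tilde\gamma(t))|\,dt\ge c\int_{I_j}|\beta(t,\gamma(t))|\,dt,\qquad j=1,2.
\]
The constants $c,C,C_0$ do not depend on $\gamma$.
\end{lemma}

\begin{proof}
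In scaled coordinates at $\gamma(0)$, put $s_t(z)=|\sigma(\Phi_{t,0}z)|$. These functions are smooth, are at least $1$, and have all derivatives $O(\lambda)$. Let $r=\lambda^{-1/3}$. On $|z|\le2r$, $s_t$ differs by $O(1)$ from its quadratic Taylor polynomial. Adding a constant to that polynomial, we get $P_t$ with
\[
s_t\le P_t\le Cs_t\quad\text{on } |z|\le2r.
\]
Let $m_t$ be the supremum of $P_t$ on this ball. The Hessian of $P_t$ is $O(\min(\lambda,m_t/r^2))$.

Put $\eta=\lambda^{-2/9}$ and $\Omega_z=\{t\in I:P_t(z)\le\eta m_t\}$. By \eqref{remez} and Fubini's theorem, the mean of $|\Omega_z|$ over $|z|\le r$ is $O(\lambda^{-1/9})$. Apply Markov's inequality to $|\Omega_z|$, and \eqref{remez} to the two polynomials $\int_{I_j}|b|P_t\,dt$. Outside three sets, each of relative measure at most $1/4$, the points $|z|\le r$ satisfy
\[
|\Omega_z|\le C\lambda^{-1/9},\qquad \int_{I_j}|b|P_t(z)\,dt\ge c\int_{I_j}|b|P_t(0)\,dt\quad(j=1,2).
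\]
Fix such a $z$ and let $\tilde\gamma(t)=\Phi_{t,0}z$. Only regularity remains to be checked.

If $|z'-z|\le C\lambda^{-4/9}$, the positivity of $P_t$ gives
\[
P_t(z')\le P_t(z')+P_t(2z-z')\le2P_t(z)+C\min(\lambda^{1/9},\eta m_t).
\]
For $t\notin\Omega_z$ the right side is at most $CP_t(z)$. So along $\tilde\gamma$ we have
\[
g^\sharp\le C\big(1+|g|+\lambda^{1/9}\mathbf 1_{\Omega_z}\big).
\]
The last term has bounded integral, and \eqref{regular} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}.ii and iii]
ii. Passing to a subsequence, we may assume that $\sigma$ has the same sign on all the $\gamma_k$. Since $b$ is periodic and changes sign, there are compact intervals $I_1,I_2\subset[0,4\pi]$, with $I_1$ to the left of $I_2$, such that $b\sigma>0$ over $I_1$ and $b\sigma<0$ over $I_2$.

The same signs hold along the regular segments $\tilde\gamma_k$ of Lemma \ref{lem:select}. Over the convex hull of $I_1\cup I_2$, the segment $\tilde\gamma_k$ is therefore a peak of height $\min_j\int_{I_j}|\beta(t,\tilde\gamma_k(t))|\,dt$. By \eqref{superlog}, this height divided by $\log\lambda_k$ tends to infinity. Proposition \ref{prop:peak} shows that $L$ is not (GH).

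Of the two criteria for \eqref{superlog}, the first is immediate. For the second, Gronwall's lemma gives $1+|\sigma(\gamma(t))|\asymp1+|\sigma(\gamma(0))|$ on $[0,4\pi]$.

iii. Here $\beta=O(\log\jb\rho)$ is tame, and $\sigma(\gamma(t))=(1+o(1))\sigma(\gamma(t_0))$ for $|t-t_0|\le2\pi$. Thus
\[
G(t_0\pm2\pi)-G(t_0)=\pm(2\pi b_0+o(1))\,\sigma(\gamma(t_0)).
\]
One of these two numbers tends to $+\infty$ with $\lambda$, and $|G-G(t_0)|\le C\log\lambda$ on the way. So \cE{} holds, and Theorem \ref{thm:main}.ii applies.
\end{proof}

\section{The hypothesis on the eigenvalues $\{\nu_j\}$}\label{sec:nu}

In this section we show that the spectral hypothesis of \cite{AGK} implies ours, although $q$ is not assumed to be elliptic or semibounded. We then recover the theorem of \cite{AGK}.

\begin{proposition}\label{prop:nu}
Let $q\in\Psi^1$ be symmetric, with real principal symbol $\sigma$. Suppose that $L^2(M)$ has an orthonormal basis of smooth functions $\varphi_j$ with $q\varphi_j=\nu_j\varphi_j$ and $|\nu_j|\to\infty$. Then $|\sigma(\rho)|\to\infty$ as $\jb\rho\to\infty$.
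\end{proposition}

\begin{proof}
Suppose that $\sigma(\rho_k)$ is bounded and $\lambda=\jb{\rho_k}\to\infty$. We omit the index $k$ from now on. We shall construct smooth functions $u$ with
\[
c\le\|u\|\le C,\qquad \|qu\|\le C,\qquad \|u\|_{-1}\to0.
\]
This is a contradiction, because the bound on $\sum(1+\nu_j^2)|(u,\varphi_j)|^2$ makes the sequence precompact in $L^2$.

Let $z$ be scaled coordinates at $\rho_k$. Fix cutoffs $\chi_0(z),\chi_1(z)$ with small supports, with $\chi_0=1$ near $0$ and $\chi_1=1$ near $\supp\chi_0$. Put $s=\chi_1(\sigma-\sigma(\rho_k))$. We regard these as symbols on $\R^{2n}$, and denote Weyl quantization by a superscript $W$. It suffices to find Schwartz functions $w$ with
\begin{equation}\label{goal}
\|w\|+\|s^Ww\|\le C,\qquad \|\chi_0^Ww\|\ge c.
\end{equation}
Indeed, we then take $u=\psi\chi_0^Ww$, where $\psi$ is a cutoff in the chart equal to $1$ near the $x$-projection of $\supp\chi_0$. The operators $q\psi\chi_0^W-\psi\chi_0^Ws^W$ are uniformly of order zero, $(1-\psi)\chi_0^W$ is negligible, and $\|u\|_{-1}=O(1/\lambda)$.

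Put
\[
r=\lambda^{-1/2}+\lambda^{-1}|\partial_z\sigma(\rho_k)|\le C,\qquad h=(\lambda r^2)^{-1}\le1,
\]
and substitute $z=r(y,\eta)$. Up to unitary equivalence, $s^W$ and $\chi_0^W$ become $h^{-1}Q^W(y,hD)$ and $\tilde\chi^W(y,hD)$, where
\[
Q(y,\eta)=h\,s(ry,r\eta),\qquad \tilde\chi(y,\eta)=\chi_0(ry,r\eta).
\]
We have $Q(0)=0$ and $|\partial Q(0)|=1-h^{1/2}$. The derivatives of $Q$ of order $j\ge2$ are $O(r^{j-2})=O(1)$. All derivatives of $\tilde\chi$ are bounded, and $\tilde\chi=1$ on a fixed ball.

If $h\ge c$ along a subsequence, then $r\to0$, and any fixed non-zero Schwartz function of $y$ gives \eqref{goal}.

Otherwise $h\to0$. By the metaplectic covariance of the Weyl calculus \cite[Theorem 18.5.9]{H}, we may apply an orthogonal symplectic map and assume that $\partial_{\eta_1}Q(0)\ge1/2$. The method of characteristics then gives a real solution of
\[
Q(y,\partial_y\vartheta)=0,\qquad \vartheta|_{y_1=0}=0,\qquad \partial_y\vartheta(0)=0,
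\]
on a fixed ball, with all derivatives uniformly bounded. Take $w=\chi(y)e^{i\vartheta/h}$, where $\chi$ is a fixed cutoff with small support. For $F=Q$ and $F=\tilde\chi$, the usual formula for the action on an oscillating function reads
\[
F^W(y,hD)w=F(y,\partial_y\vartheta)w+O_{L^2}(h),
\]
uniformly in $k$. So $Q^Ww=O(h)$ and $\tilde\chi^Ww=w+O(h)$, which is \eqref{goal}.
\end{proof}

\subsection*{The commuting case}

Assume now the hypotheses of \cite{AGK} for \eqref{Lsep}. Let $\varphi_j$ be a joint orthonormal eigenbasis of $E,p,q$, ordered by the eigenvalues of $E$. Write $p\varphi_j=\mu_j\varphi_j$ and $q\varphi_j=\nu_j\varphi_j$. Proposition \ref{prop:nu} gives $|\sigma|\to\infty$, and $[p,q]=0$ implies that $H_\alpha\sigma$ is bounded.

The conditions $\nu_j=O(\log j)$ and $\sigma=O(\log\jb\rho)$ are equivalent, because each is equivalent to
\begin{equation}\label{form}
|(qu,u)|\le C\log(2+\|u\|_1)\quad\text{for smooth $u$ with }\|u\|=1.
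\end{equation}
Indeed, Weyl's law gives $\|u\|_1^2\asymp\sum j^{2/n}|(u,\varphi_j)|^2$. So the first condition implies \eqref{form} by Jensen's inequality, and the converse follows by taking $u=\varphi_j$. The second condition implies \eqref{form} by the sharp G\aa rding inequality for $K\log\Lambda\pm q$ and Jensen's inequality. For the converse, take a normalized coherent state at $\rho$, for which $(qu,u)=\sigma(\rho)+O(1)$ and $\|u\|_1\le C\jb\rho$.

Consequently, Theorem \ref{thm:sep} gives the conclusions of \cite{AGK} in three cases: when $b\not\equiv0$ keeps its sign, when $b$ changes sign and $\nu_j/\log j$ is unbounded, and when $\nu_j=O(\log j)$ and $b_0\neq0$.

In the remaining cases, either $b\equiv0$, or $b_0=0$ and $\nu_j=O(\log j)$. Then $U\varphi_j=e^{-2\pi ia_0\mu_j}\varphi_j$. By Corollary \ref{cor:E}, $L$ is (GH) if and only if $\operatorname{dist}(a_0\mu_j,\Z)\ge j^{-N}$ for some $N$ and all large $j$. This is the Diophantine condition of \cite{AGK}.

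\end{document}
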